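# A short proof of generic uniqueness for least area planes in hyperbolic space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Coskunuzer proved that each curve in an open dense set of $C^3$ Jordan curves at infinity bounds a unique least area plane in $\mathbb H^3$. We give a short proof that uses no Banach manifolds, Fredholm theory, Sard–Smale theorem or boundary regularity theorems. The genericity comes from the fact that a monotone function of one variable is differentiable almost everywhere. The proof works for $C^k$ curves for every $1\le k\le\infty$.

## 1. Introduction

A *least area plane* is a smooth, properly embedded plane $\Sigma\subset\mathbb H^3$ in which every compact subdisk has least area among disks with the same boundary. It *spans* a Jordan curve $\Gamma\subset S^2_\infty$ if its closure in $\mathbb H^3\cup S^2_\infty$ is $\Sigma\cup\Gamma$. Variants of this definition are discussed in §6.

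**Theorem.** *Let $1\le k\le\infty$, and let $\mathcal A^k$ be the space of $C^k$ embeddings $S^1\to S^2_\infty$. There is an open dense subset of $\mathcal A^k$ each of whose members is spanned by exactly one least area plane. This subset can be taken to be open even in the $C^1$ topology.*

**Previous results.** Existence goes back to Anderson [3]. In the properly embedded form it is due to Soma [18, 19]; see also [7] and [13, §3]. Uniqueness holds for boundaries of convex domains (Anderson [2]) and of star-shaped domains (Hardt–Lin [12]). Huang, Lowe and Seppi [13] prove it under small curvature hypotheses. It fails in general [10].

The open dense statement for $k=3$ is the main theorem of Coskunuzer [6]. Its proof rests on [5], where the harmonic map theory of Li–Tam and the methods of Tomi–Tromba give a Banach manifold of minimal planes whose boundary map is Fredholm of index zero. The Sard–Smale theorem and regularity at infinity then give generic finiteness. Finally, the inverse function theorem produces a family of minimal planes, which is shown to be a foliation by least area planes. Alexakis and Mazzeo [1] give another route to the Fredholm theory, through degenerate elliptic operators.

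Coskunuzer later found a simple topological argument [9, 10]: in a nested family of curves, all but countably many have a unique solution. This gives a residual set of uniqueness curves in the $C^0$ topology, but it does not give an open set. I know of no earlier proof of the open dense statement that avoids Fredholm theory.

**What is new.** The contribution is the proof, together with the extension to all $k\ge1$ and openness in $C^1$. Call a smooth curve *good* if it is spanned by exactly one least area plane and that plane has no nonzero bounded Jacobi field. There are two steps.

1. *Almost every curve parallel to a given smooth curve is good* (§4). The Euclidean volume under the spanning planes is monotone in the parameter. Where it is differentiable, the plane is unique and difference quotients subconverge to a Jacobi field. Comparison with translates shows that this field tends to infinity, which excludes bounded Jacobi fields.
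2. *Uniqueness holds in a $C^1$ neighborhood of a good curve* (§5). Otherwise the normalized difference of two solutions converges to a nonzero bounded Jacobi field.

The first step is the main new point, and it replaces the global analysis. No result of [5] or [6] is used.

**Borrowed ideas.** Nested families are used as in [10]. The blow-up in §3 follows the idea of Hardt–Lin [12]. Bounded Jacobi fields are used as in Martín–White [14], and recentering by isometries as in [13, 14]. Comparing a minimizer with translates of another is a classical device, used for instance in work on generic regularity [4]. Extracting a bound from the differentiability of a monotone function is in the spirit of Struwe's monotonicity trick [20].

## 2. Standard tools

We use the model $\mathbb H^3=\{(x,z):x\in\mathbb R^2,\ z>0\}$ with metric $(|dx|^2+dz^2)/z^2$. Horizontal translations and dilations about points of $\mathbb R^2$ are isometries. Until §6, all curves lie in $\mathbb R^2$. We write $\operatorname{dist}$ for Euclidean distance and $d$ for hyperbolic distance.

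Besides the maximum principle, we use four standard facts.

**(F1) Existence** [19, 7]. Every Jordan curve in $S^2_\infty$ is spanned by a least area plane.

**(F2) Convex hull property** [2]. Let $\Sigma$ be a least area plane spanning $\Gamma$. If an open round disk in $S^2_\infty$ misses $\Gamma$, then the open hyperbolic half-space over it misses $\Sigma$. In particular, $\Sigma$ lies in every closed Euclidean ball that is centered on $\mathbb R^2$ and contains $\Gamma$, each set $\Sigma\cap\{z\ge\varepsilon\}$ is compact, and
$$\operatorname{dist}(x,\Gamma)\le z\qquad\text{for all }(x,z)\in\Sigma.\tag{1}$$

**(F3) Curvature estimate** [17, 16]. Complete two-sided stable minimal surfaces in $\mathbb H^3$, in particular least area planes, have second fundamental form $|A|\le C$ for a universal constant $C$. So around each point such a surface contains a graph of fixed size over its tangent plane, with uniform bounds on all derivatives. Consequently, a sequence of least area planes with locally bounded areas has a subsequence converging smoothly, with locally constant finite multiplicity, to a properly embedded minimal surface.

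We write $\Sigma_n\to S$ for smooth convergence *with multiplicity one*. This means that in each compact set, for large $n$, the surface $\Sigma_n$ coincides with a normal graph $\{\exp_p(w_n(p)\nu(p))\}$. Here $\nu$ is a unit normal of $S$, the functions $w_n$ are defined on an exhaustion of $S$, and $w_n\to0$ in $C^\infty_{\rm loc}$.

A *Jacobi field* on a minimal surface $S$ is a solution of $Lv:=\Delta v+(|A|^2-2)v=0$.

**(F4) Linearization.** Suppose that minimal surfaces satisfy $\Sigma_n\to S$ and $\Sigma_n'\to S$, where $S$ is connected. Let $w_n,w_n'$ be their graph functions, and put $v_n=(w_n'-w_n)/c_n$ for some $c_n>0$.

* If the $v_n$ are locally uniformly bounded, a subsequence converges in $C^\infty_{\rm loc}$ to a Jacobi field.
* If $v_n>0$, it suffices that $\min_K v_n$ be bounded for one nonempty compact set $K$.

Indeed, subtracting the two minimal surface equations gives a linear equation $L_nv_n=0$ whose coefficients converge smoothly to those of $L$. The assertions follow from the interior Schauder estimates and the Harnack inequality [11, Chapters 6 and 8].

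We also need two known lemmas, whose short proofs we include.

**Lemma 1** (the Meeks–Yau exchange argument [15]). *Least area planes spanning disjoint curves are disjoint.*

*Proof.* Suppose that two such planes $\Sigma,\Sigma'$ meet. They are distinct, so by the maximum principle $\Sigma'$ has points on both sides of $\Sigma$. This property and the disjointness of the curves persist when $\Sigma'$ is moved by an isometry close to the identity. We may therefore assume that the planes meet transversally.

Their intersection is compact, because the curves are disjoint, so it is a finite union of circles. A circle that is innermost on $\Sigma'$ bounds disks $D\subset\Sigma$ and $D'\subset\Sigma'$. Both have least area, so their areas are equal. In a larger subdisk of $\Sigma$, replace $D$ by $D'$. The new disk has the same boundary and area, but it has a crease. Rounding the crease lowers the area, a contradiction. ∎

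**Lemma 2** ([14, §4]). *If a connected noncompact minimal surface has a Jacobi field $u\ge0$ that tends to $+\infty$ at infinity, then it has no nonzero bounded Jacobi field. In particular, a totally geodesic plane has none.*

*Proof.* By the strong maximum principle, $u>0$. Let $v\not\equiv0$ be a bounded Jacobi field, with its sign chosen so that it is positive somewhere. Then $v/u$ attains a positive maximum $c$. The Jacobi field $cu-v\ge0$ has a zero, so it vanishes identically. This is impossible because $u$ is unbounded.

On a totally geodesic plane, $L=\Delta-2$, and we can take $u=\cosh d(\cdot,o)$ for any point $o$ of the plane. ∎

## 3. Compactness

Let $\Gamma\subset\mathbb R^2$ be a $C^2$ Jordan curve. On a tubular neighborhood we use coordinates $(s,y)\in\Gamma\times(-\tau,\tau)$. Here $s$ is the nearest point of $\Gamma$, and $y$ is the signed Euclidean distance to $\Gamma$, positive outside.

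**Lemma 3.** *Let $\Gamma_n\to\Gamma$ as $C^1$ embeddings, and let $\Sigma_n$ be a least area plane spanning $\Gamma_n$.*

**(a)** *There is $\delta>0$ such that, for large $n$, the set $\Sigma_n\cap\{z\le\delta\}$ is a single graph $y=f_n(s,z)$ over $\Gamma\times(0,\delta]$, with $|\nabla f_n|\le1$.*

**(b)** *Suppose that $0<z_n\to0$ and $\operatorname{dist}(x_n,\Gamma_n)\le z_n$. Let $g_n$ be the isometry $(x,z)\mapsto(x-x_n,z)/z_n$. Along a subsequence, $x_n\to x_*\in\Gamma$ and $g_n\Gamma_n$ converges to a line $\ell$ parallel to $T_{x_*}\Gamma$. Along any such subsequence, $g_n\Sigma_n\to P$, where $P=\ell\times(0,\infty)$ is totally geodesic.*

**(c)** *Along a subsequence, $\Sigma_n\to\Sigma$, where $\Sigma$ is a least area plane spanning $\Gamma$.*

*Proof.* We begin with the blow-up in (b). The curves $g_n\Gamma_n$ meet the closed unit disk. The parametrizations of the $\Gamma_n$ converge in $C^1$ to an embedding, so they are uniformly bi-Lipschitz and have equicontinuous derivatives. Hence a subsequence of $g_n\Gamma_n$ converges on compact sets to a line $\ell$ as stated.

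The open half-balls whose closed base disks miss $\ell$ cover $\mathbb H^3\setminus P$. By (F2), each of them misses $g_n\Sigma_n$ for large $n$. So the surfaces $g_n\Sigma_n$ accumulate only on $P$. By (F3),

> $(*)$ in each compact set, $g_n\Sigma_n$ consists of local graphs over $P$ that tend smoothly to $P$.

We will count these sheets after proving (a).

*Proof of (a).* By (1), we can apply $(*)$ to any points $(x_j,z_j)\in\Sigma_{n_j}$ with $n_j\to\infty$ and $z_j\to0$. It shows that the Euclidean normal lines at these points approach the direction $\partial_y$. Hence there is $\delta>0$ such that, for large $n$, the set $E_n=\Sigma_n\cap\{z\le\delta\}$ lies in $\{|y|\le\tau/2\}$ and is locally a graph $y=f(s,z)$ with $|\nabla f|\le1$.

The projection $(s,z):E_n\to\Gamma\times(0,\delta]$ is then a proper local diffeomorphism, and so a finite covering. Since $\Sigma_n$ is embedded, the points of each fiber are strictly ordered by $y$. Thus $E_n$ is a disjoint union of graphs. The rest of $\Sigma_n$ is relatively compact, so each graph is an end of $\Sigma_n$. A plane has one end, which proves (a).

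*Proof of (b).* By the gradient bound, $f_n$ extends continuously to $z=0$, where its graph is $\Gamma_n$, and $|f_n(s,z)-f_n(s,0)|\le z$. So each $y$-coordinate segment at height $z\le\delta$ meets $\Sigma_n$ exactly once, within distance $z$ of the point where it passes over $\Gamma_n$. After applying $g_n$, these segments converge on compact sets to the horizontal lines perpendicular to $P$. Therefore $(*)$ has exactly one sheet over each point of $P$.

*Proof of (c).* Fix $0<\varepsilon<\delta$. By (a), $D_n=\Sigma_n\cap\{z\ge\varepsilon\}$ is a compact subsurface of a plane with one boundary circle, so it is a disk. The circles $\partial D_n$ have bounded length and lie in a fixed compact set. Comparison with cones over them bounds the areas of the $D_n$. Since $\varepsilon$ is arbitrary, (F3) gives a subsequence converging with finite multiplicity to a properly embedded minimal surface $\Sigma$. By (F2), $\Sigma$ is bounded in the Euclidean sense.

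In $\{z<\delta\}$, part (a) shows that $\Sigma$ is a single graph $y=f(s,z)$ and that the multiplicity is one. By (1), $|f|\le z$, so the asymptotic boundary of $\Sigma$ is $\Gamma$. A component of $\Sigma$ missing this graph would be a closed minimal surface in $\mathbb H^3$, which the maximum principle excludes. So $\Sigma$ is connected, and the multiplicity is one everywhere.

Since $\Sigma$ is transverse to $\{z=\varepsilon\}$, the surface $\Sigma\cap\{z\ge\varepsilon\}$ is diffeomorphic to $D_n$ for large $n$. Thus $\Sigma$ is a plane. Finally, any compact subdisk $D\subset\Sigma$ is carried into $\Sigma_n$ by ambient diffeomorphisms $\phi_n$ that tend to the identity in $C^1$. For any competitor $D'$ we have $\operatorname{area}(\phi_nD)\le\operatorname{area}(\phi_nD')$. Letting $n\to\infty$ shows that $D$ has least area. ∎

Now let $\Sigma$ be a least area plane spanning $\Gamma$. We record two consequences of Lemma 3, applied to the constant sequence.

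First, let $N$ be a Euclidean unit normal of $\Sigma$, and let $N_{\rm hor}$ be its horizontal part. By (b),
$$|N_{\rm hor}|\to1\qquad\text{as }z\to0\text{ on }\Sigma.\tag{2}$$

Second, $\Sigma$ separates $\mathbb H^3$ into two components. Exactly one is bounded in the Euclidean sense; call it $\Omega(\Sigma)$. If a least area plane $\Sigma'$ spans a curve lying strictly inside $\Gamma$, then
$$\Omega(\Sigma')\cup\Sigma'\subset\Omega(\Sigma).\tag{3}$$
Indeed, the outer side of the graph in (a) is unbounded, so the inner side lies in $\Omega(\Sigma)$. Hence $\Sigma'$ meets $\Omega(\Sigma)$, and by Lemma 1 it is contained in $\Omega(\Sigma)$. The connected unbounded set $\mathbb H^3\setminus\Omega(\Sigma)$ then misses $\Sigma'$, so it also misses $\Omega(\Sigma')$.

## 4. Almost every parallel curve is good

**Proposition 4.** *Let $\Gamma\subset\mathbb R^2$ be a smooth Jordan curve, and let $\Gamma_t=\{y=t\}$, $|t|<\tau$, be its parallel curves. Then $\Gamma_t$ is good for almost every $t$.*

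*Proof.* For each $t$, choose a least area plane $\Sigma_t$ spanning $\Gamma_t$. Let $V(t)$ be the *Euclidean* volume of $\Omega_t=\Omega(\Sigma_t)$. The function $V$ is finite, and by (3) it is nondecreasing. By Lebesgue's theorem it has a finite derivative at almost every $t$. Fix such a $t$, and put $\Sigma=\Sigma_t$.

*Uniqueness.* Let $\Sigma'$ be any least area plane spanning $\Gamma_t$. By (3), both $\Omega(\Sigma)$ and $\Omega(\Sigma')$ lie between $\Omega_{t-h}$ and $\Omega_{t+h}$ for small $h>0$. Their symmetric difference has volume at most $V(t+h)-V(t-h)$, and hence has volume zero.

If a point lay on only one of the two planes, a small ball around it would meet both sides of that plane and only one side of the other. The symmetric difference would then have positive volume. So $\Sigma'=\Sigma$.

*A Jacobi field.* By uniqueness and Lemma 3(c), $\Sigma_{t+h}\to\Sigma$ along a sequence $h\downarrow0$. Let $w_h$ be the graph functions, taken with respect to the normal $\nu=zN$ that points out of $\Omega_t$. By (3), $w_h>0$.

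Fix a compact disk $K\subset\Sigma$. For small $h$, the region between $K$ and the graph of $w_h$ lies in $\Omega_{t+h}\setminus\Omega_t$. Therefore
$$\min_K w_h\le C_K\bigl(V(t+h)-V(t)\bigr)=O(h).$$
By (F4), a subsequence of $w_h/h$ converges locally smoothly to a Jacobi field $u\ge0$ on $\Sigma$.

*The field $u$ tends to infinity.* Fix $p\in\Sigma$ and a horizontal Euclidean unit vector $e$. We have $\operatorname{dist}(\Gamma_t,\Gamma_{t+h})=h$. So for $0\le a<h$, the translate $\Gamma_t+ae$ misses $\Gamma_{t+h}$. By Lemma 1, the least area plane $\Sigma+ae$ misses $\Sigma_{t+h}$. In particular, the segment $\{p+ae:0\le a<h\}$ misses the graph of $w_h$.

Near $p$, let $\rho$ be the signed hyperbolic distance to $\Sigma$, and let $\pi$ be the nearest point projection to $\Sigma$. For small $h$, the function $\rho-w_h\circ\pi$ is negative at $p$ and has no zero on the segment. Hence
$$\rho(p+he)\le w_h\bigl(\pi(p+he)\bigr).$$
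Dividing by $h$ and passing to the limit gives
$$u(p)\ \ge\ d\rho_p(e)\ =\ \frac{e\cdot N(p)}{z(p)}.$$
Maximizing over $e$, we obtain $u\ge|N_{\rm hor}|/z$. By (2), $u$ tends to $+\infty$ at infinity. By Lemma 2, $\Sigma$ has no nonzero bounded Jacobi field. ∎

## 5. Uniqueness near a good curve

**Proposition 5.** *Every $C^1$ curve sufficiently $C^1$-close to a good curve $\Gamma$ is spanned by exactly one least area plane.*

*Proof.* Let $\Sigma$ be the least area plane spanning $\Gamma$. If the statement fails, then by (F1) there are curves $\Gamma_n\to\Gamma$ in $C^1$, each spanned by two distinct least area planes $\Sigma_n,\Sigma_n'$. Neither plane contains the other, so
$$c_n:=\sup_{p\in\Sigma_n}\min\{1,\,d(p,\Sigma_n')\}>0.$$
Choose $p_n=(x_n,z_n)\in\Sigma_n$ with $d(p_n,\Sigma_n')\ge c_n/2$. By (F2), these points are bounded in the Euclidean sense. After passing to a subsequence, one of two cases occurs.

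* *The points $p_n$ converge in $\mathbb H^3$.* Put $g_n=\mathrm{id}$ and $S=\Sigma$, and apply Lemma 3(c) and the uniqueness of $\Sigma$.
* *The heights $z_n$ tend to $0$.* By (1), Lemma 3(b) applies. Take $g_n$ and $S=P$ from it. The plane $P$ is determined by the curves $g_n\Gamma_n$, so it is the same for $\Sigma_n$ and $\Sigma_n'$.

In both cases, along a further subsequence,
$$g_n\Sigma_n\to S,\qquad g_n\Sigma_n'\to S,\qquad g_np_n\to p\in S.$$
Moreover, $S$ has no nonzero bounded Jacobi field. This holds in the first case because $\Gamma$ is good, and in the second by Lemma 2.

Let $w_n,w_n'$ be the two graph functions over $S$, and fix a compact set $K\subset S$. Both functions tend to zero in $C^1_{\rm loc}$. So for large $n$ and all $q\in K$, the gap $|w_n'(q)-w_n(q)|$ is at most twice the distance from the point of $g_n\Sigma_n$ over $q$ to the surface $g_n\Sigma_n'$. That distance is less than $1$, and hence at most $c_n$. Thus
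$$|w_n'-w_n|\le2c_n\qquad\text{on }K\text{ for large }n.$$
On the other hand, if $q_n\in S$ is the foot point of $g_np_n$, then $q_n\to p$ and
$$|w_n'(q_n)-w_n(q_n)|\ \ge\ d(p_n,\Sigma_n')\ \ge\ c_n/2.$$

By (F4), a subsequence of $(w_n'-w_n)/c_n$ converges to a Jacobi field $v$ on $S$ with $|v|\le2$ and $|v(p)|\ge\frac12$. This is a contradiction. ∎

## 6. Proof of the theorem

Let $U\subset\mathcal A^1$ be the interior of the set of curves spanned by exactly one least area plane. Then $U\cap\mathcal A^k$ is open in $\mathcal A^k$ for the $C^1$ topology, and hence for the $C^k$ topology.

To prove density, take any curve in $\mathcal A^k$, and choose the half-space model so that the curve misses $\infty$. Approximate it in $C^k$ by a smooth embedding $\gamma:S^1\to\mathbb R^2$, with outward unit normal $\mathbf n$. The parallel curves $\gamma+t\mathbf n$ converge smoothly to $\gamma$ as $t\to0$. By Proposition 4 almost all of them are good, and by Proposition 5 the good ones belong to $U$. Hence $U\cap\mathcal A^k$ is dense in $\mathcal A^k$. ∎

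**Remark on conventions.** The proof is the same whether or not competitor disks are required to be embedded. Two weaker definitions of a least area plane are also in use. For $C^2$ curves, and so in the setting of [6], they give the same surfaces.

1. One may ask only that the plane be complete and embedded. Such a least area plane is proper whenever its asymptotic boundary is a Jordan curve with a $C^1$ point [8, Theorem 5.2].

2. One may allow a least area immersion of the open disk that extends continuously to the closed disk and maps the boundary circle homeomorphically onto $\Gamma$. Facts (F2) and (F3) still apply, and the proof of Lemma 3(a) shows that the part in $\{z\le\delta\}$ is a connected covering of $\Gamma\times(0,\delta]$. The boundary condition forces degree one, so this part is an embedded graph. By the maximum principle, the remaining compact part lies in a subdisk bounded by a Jordan curve on a large geodesic sphere. A least area disk bounded by a Jordan curve on the boundary of a convex ball is embedded [15]. Hence the whole plane is properly embedded.
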